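\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\N{\mathcal N}
\newcommand\dd{\,\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{\textbf{Sharp Levinson inequalities at $\boldsymbol{\pm m}$ for Dirac operators
with non-constant magnetic fields}}
\author{Claude}
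\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_0$ be a $3$-dimensional Dirac operator with a magnetic field of constant direction
whose transverse zero modes are isolated in the spectrum. For every bounded, integrable,
sign-definite matrix potential, we prove that the averaged scattering phase near the threshold
where eigenvalues accumulate lies between $\frac12$ and $1$ times the averaged number of these
eigenvalues, up to a bounded error. Both constants are optimal, and the averaging cannot be
dropped. We also find the asymptotics of the spectral shift function near $\pm m$ for all
integrable rates of anisotropic power decay. Slow decay along the field produces a second
leading term, and the Levinson ratio can then take any value between the known one and twice
the known one.
\end{abstract}

\tableofcontents

%------------------------------------------------------------------------------
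\section{Introduction}
%------------------------------------------------------------------------------

The thresholds $\pm m$ of the Dirac operator in $L^2(\R^3;\C^4)$ change their nature in a
magnetic field of constant direction. Each zero mode of the transverse motion opens a
one-dimensional scattering channel, and there are typically infinitely many zero modes. A decaying
potential may then create infinitely many eigenvalues in $(-m,m)$, and the scattering phase may
diverge at $\pm m$. Levinson's Theorem becomes a comparison of these two divergences.

Such a comparison was obtained by Tiedra de Aldecoa \cite{Tie11}, after the work of Fern\'andez
and Raikov \cite{FR04} on Schr\"odinger operators and of Raikov \cite{Rai10} on Pauli
operators. In \cite{Tie11} the field is admissible in the sense of \cite{Rai10}, and the
sign-definite potential is continuous and $O(|x|^{-\nu})$ with $\nu>3$. A trace class condition
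on the cubes of the resolvents is also assumed, and is verified under smoothness and commutation
hypotheses. The spectral shift function is then governed by Berezin--Toeplitz operators. When it
grows like $|\lambda\mp m|^{-\gamma/2}$, the ratio of its values on the two sides of the threshold
tends to $1/(2\cos(\pi\gamma/2))$. Related works treat resonances under exponential decay along
the field \cite{BBR07,Sam13} and scattering by obstacles \cite{BR20}; see the survey \cite{BBR12}.
In this paper we determine what Levinson's Theorem becomes for an arbitrary integrable potential.

We now describe the results. Let $H_0$ be the Dirac operator with mass $m>0$ and bounded field
$(0,0,b(x_1,x_2))$, and suppose that $0$ is isolated in the spectrum of the transverse Dirac
operator. Let $V\ge0$ be a bounded integrable matrix function, and put $H_\pm:=H_0\pm V$. We
define the spectral shift function $\xi$ by Pushnitski's formula. It satisfies the Lifshits--Krein
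trace formula as soon as the suprema of $|V|$ on unit cubes are summable, because the trace class
condition of \cite{Tie11} is then automatic (Proposition \ref{trace}). For small $\kappa,k>0$ set
\begin{equation}\label{NM}
N(\kappa):=-\xi\big(\sqrt{m^2-\kappa^2};H_-,H_0\big),\qquad
M_\pm(k):=\pm\xi\big(\sqrt{m^2+k^2};H_\pm,H_0\big).
\end{equation}
Up to a constant, $N(\kappa)$ counts the eigenvalues of $H_-$ in $(0,\sqrt{m^2-\kappa^2})$. The
threshold $-m$ is reduced to $+m$ by a symmetry (Remark \ref{sym}).

Our main result, Theorem \ref{main}, needs no further hypothesis. It says that, for a fixed small
$\delta>0$ and $\sigma\searrow0$,
\begin{equation}\label{lev}
\frac12\int_0^\delta\frac{N(\kappa)\dd\kappa}{\kappa+\sigma}-c\,|\ln\sigma|
\;\le\;\int_0^\delta\frac{M_-(k)\,k\dd k}{k^2+\sigma^2}
\;\le\;\int_0^\delta\frac{N(\kappa)\dd\kappa}{\kappa+\sigma}+c\,|\ln\sigma|.
\end{equation}
Both weights have mass $|\ln\sigma|+O(1)$, so the error amounts to a bounded change of $\xi$.

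We then compute pointwise asymptotics. Theorem \ref{fast} shows that the Berezin--Toeplitz
description remains valid if $V=o(x_3^{-2})$; it can fail if $V=O(x_3^{-2})$. Theorem \ref{slow}
treats slower decay. For a constant field and
$V=g\langle x_\perp\rangle^{-\nu_\perp}\langle x_3\rangle^{-\nu_3}$, with any $g>0$,
$\nu_\perp>2$ and $\nu_3>1$, it gives $N(\kappa)\asymp\kappa^{-\gamma}$ with
$\gamma=\max\{2/\nu_\perp,2/\nu_3-1\}$, and
\begin{equation}\label{transition}
\lim_{k\searrow0}\frac{M_-(k)}{N(k)}=\frac{\theta}{\cos(\pi\gamma/2)},\qquad
\theta=\begin{cases}1/2&\text{if }2/\nu_\perp>2/\nu_3-1,\\
1&\text{if }2/\nu_\perp<2/\nu_3-1.\end{cases}
\end{equation}
On the critical curve, $\theta$ runs through $(\frac12,1)$ as $g$ varies. It follows that both
constants in \eqref{lev} are optimal. Finally, Proposition \ref{counter} gives a potential for
which $\liminf M_-/N=0$, so \eqref{lev} has no pointwise version.

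The upper bound in \eqref{lev} comes from the fact that a transmission matrix is a contraction,
as does the classical lower bound on eigenvalue sums in dimension one \cite{ZF71,Sch78}. For the
lower bound we start from an idea of Hundertmark, Lieb and Thomas \cite{HLT98} (see \cite{HLW00}
for operator-valued potentials). They showed that the partial sums of the eigenvalues of a
normalised Birman--Schwinger operator are monotone in $\kappa$. We show that these sums are
convex, up to a relativistic correction, and deduce a bound on a perturbation determinant in terms
of its zeros. The second term in Theorem \ref{slow} is an operator-valued version of the
phase shift asymptotics for slowly decaying radial potentials \cite{Yaf82}; see also \cite{Kvi86}.

We use the following notation. Points of $\R^3$ are $(x_\perp,x_3)$. When $L^2(\R^3;\C^4)$ is seen
as a space of vector-valued functions of $x_3$, this variable is called $x$ or $y$. We put
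$P_3:=-i\partial_3$, $\langle\cdot\rangle:=(1+|\cdot|^2)^{1/2}$, and $Q_3$ is multiplication by
$x_3$. The function $\chi_R$ is the indicator of $\{|x_3|\le R\}$. The Schatten classes are $S_q$,
with norms $\|\cdot\|_q$, and $\det_2$ is the regularised determinant. For compact $Z=Z^*$ and
$s>0$, $n_\pm(s;Z)$ is the number of eigenvalues of $\pm Z$ in $(s,\infty)$. The letter $c$ denotes
positive constants which may change from line to line.

%------------------------------------------------------------------------------
\section{Unperturbed operator}
%------------------------------------------------------------------------------

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the standard Dirac matrices, $a\in C^1(\R^2;\R^2)$ and
$\Pi_j:=-i\partial_j-a_j$. The operators
\[
D_\perp:=\alpha_1\Pi_1+\alpha_2\Pi_2\ \text{ in }L^2(\R^2;\C^4),\qquad
H_0:=D_\perp+\alpha_3P_3+\beta m\ \text{ in }L^2(\R^3;\C^4)
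\]
are essentially selfadjoint on $C_0^\infty$, and $H_0^2=D_\perp^2+P_3^2+m^2$ (see
\cite[Sec.~2]{Tie11}). Throughout the paper we make the following assumption.

\begin{Assumption}\label{A1}
The field $b=\partial_1a_2-\partial_2a_1$ is bounded, and $0$ is an isolated point of
$\sigma(D_\perp)$.
\end{Assumption}

This holds for the admissible fields $b=b_0+\Delta\widetilde\varphi$, where $b_0>0$ and
$\widetilde\varphi$ is bounded with its derivatives up to order two \cite[Prop.~2.1]{Tie11}.

Let $p$ be the orthogonal projection onto $\ker D_\perp$. It commutes with $\alpha_3$ and $\beta$,
which anticommute with $D_\perp$. We set $\beta_\pm:=(1\pm\beta)/2$ and $p_\pm:=p\beta_\pm$.

The operators $D_\perp^2$ and $H_0^2$ differ from magnetic Laplacians by bounded terms. In
particular $H_0^{-2}\le c\,(\Pi_1^2+\Pi_2^2+P_3^2+1)^{-1}$. The diamagnetic inequality
\cite{AHS78} and the identity $\|fH_0^{-1}\|_4^2=\|fH_0^{-2}\bar f\|_2$ therefore give
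\begin{equation}\label{dia}
\|fp\|_2\le c\|f\|_{L^2(\R^2)},\qquad\|fH_0^{-2}\|_2\le c\|f\|_{L^2(\R^3)},\qquad
\|fH_0^{-1}\|_4\le c\|f\|_{L^4(\R^3)}.
\end{equation}

%------------------------------------------------------------------------------
\section{Perturbed operator}
%------------------------------------------------------------------------------

Our standing hypothesis on the potential is the following.

\begin{Assumption}\label{A2}
$V$ is a measurable function on $\R^3$ with values in the non-negative $4\times4$ matrices, and
$|V|\in L^1(\R^3)\cap L^\infty(\R^3)$.
\end{Assumption}

Put $G:=V^{1/2}$ and $H_\pm:=H_0\pm V$. By \eqref{dia}, $GH_0^{-1}\in S_4$, so the spectrum of
$H_\pm$ in $(-m,m)$ is discrete. In $\mathfrak h:=\ran p_+$ we define the non-negative operators
\[
w(x):=2m\,p_+V(\cdot,x)p_+\quad(x\in\R),\qquad W:=\int_\R w(x)\dd x.
\]
By \eqref{dia} again, $W\in S_1$. For an admissible field, $W$ is the Berezin--Toeplitz operator
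with symbol $2m\int V_{11}\dd x_3$. It has infinite rank unless $V_{11}=0$ almost everywhere, since
a non-zero zero mode vanishes only on a discrete set.

The next result, proved in the appendix, removes the trace class hypothesis from all the theorems
of \cite{Tie11}.

\begin{Proposition}\label{trace}
Let $V$ be a measurable hermitian matrix function, of any sign, such that
\begin{equation}\label{l1}
\sum_{n\in\mathbb Z^3}\ \sup_{n+[0,1)^3}|V|<\infty.
\end{equation}
Then $(H_0+V-z)^{-3}-(H_0-z)^{-3}\in S_1$ for all $z\notin\sigma(H_0)\cup\sigma(H_0+V)$.
\end{Proposition}

Condition \eqref{l1} holds if
$|V|\le c\langle x_\perp\rangle^{-\nu_\perp}\langle x_3\rangle^{-\nu_3}$ with $\nu_\perp>2$ and
$\nu_3>1$. It also holds in all the examples below.

%------------------------------------------------------------------------------
\section{Spectral shift function}
%------------------------------------------------------------------------------

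For a compact operator $Z$ with $\im Z\in S_1$, and for $s>0$, let
\[
\N_\pm(s;Z):=\frac1\pi\int_\R n_\pm(s;\re Z+t\im Z)\,\frac{\dd t}{1+t^2}.
\]
Weyl's inequalities, \cite[Lemma~2.1]{Pus97} and a direct computation give, respectively,
\begin{align}
\N_\pm(s_1+s_2;Z_1+Z_2)&\le\N_\pm(s_1;Z_1)+\N_\pm(s_2;Z_2),\label{weyl}\\
\N_\pm(2s;Z)&\le s^{-q}\|\re Z\|_q^q+(\pi s)^{-1}\|\im Z\|_1,\label{cheb}\\
\N_\pm(s;iZ)&=\pi^{-1}\tr\arctan(Z/s)\qquad\text{if }0\le Z\in S_1.\label{arctan}
\end{align}

By \eqref{dia}, $G|H_0|^{-1/2}$ is compact and $G1_I(H_0)\in S_2$ for bounded intervals $I$. Under
these conditions Pushnitski \cite{Pus01} showed that
\begin{equation}\label{ssf}
\xi(\lambda;H_\pm,H_0):=\pm\N_\mp\big(1;G(H_0-\lambda-i0)^{-1}G\big)
\end{equation}
is well defined for almost all $\lambda$. He also showed that, if the cubes of the resolvents at a
real point differ by a trace class operator, then \eqref{ssf} is the Lifshits--Krein spectral
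shift function, suitably normalised (see also \cite[Thm.~4.3]{Tie11}). Thus, under \eqref{l1},
\[
\tr\big[f(H_\pm)-f(H_0)\big]=\int_\R f'(\lambda)\,\xi(\lambda;H_\pm,H_0)\dd\lambda,
\qquad f\in C_0^\infty(\R).
\]
In general we take \eqref{ssf} as the definition. We shall see that it makes sense at every point
of a punctured neighbourhood of $\pm m$.

\begin{Remark}\label{sym}
The unitary matrix $\mathsf U:=\alpha_1\alpha_2\alpha_3\beta$ anticommutes with $H_0$ and exchanges
$p_+$ and $p_-$. So \eqref{ssf} gives
$\xi(-\lambda;H_0\pm V,H_0)=-\xi(\lambda;H_0\mp\mathsf UV\mathsf U^*,H_0)$. Every result below
therefore holds at $-m$, with $p_+$ replaced by $p_-$ and \eqref{NM} replaced by
\[
N(\kappa)=\xi\big(-\sqrt{m^2-\kappa^2};H_+,H_0\big),\qquad
M_\pm(k)=\mp\xi\big(-\sqrt{m^2+k^2};H_\mp,H_0\big).
\]
\end{Remark}

We also need the following form of the Birman--Krein formula (cf.\ \cite{GM00,Pus01}).

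\begin{Lemma}\label{BK}
Let $X$ be compact, with $0\le\im X\in S_1$ and $1-X$ invertible. Then
\[
\det\big((1-X^*)^{-1}(1-X)\big)=\e^{-2\pi i\N_+(1;X)},
\]
and $\N_+(1;X)$ is continuous on this set of operators for the norm $\|\re X\|+\|\im X\|_1$.
\end{Lemma}

\begin{proof}
By the analytic Fredholm theorem, $Z:=1-\re X-t_0\im X$ is invertible for some $t_0\in\R$. Let
$\theta_j$ be the non-zero eigenvalues of $(\im X)^{1/2}Z^{-1}(\im X)^{1/2}\in S_1$. The
non-decreasing function $t\mapsto n_+(1;\re X+t\im X)$ jumps at the points $t_0+1/\theta_j$,
according to multiplicity. Integration gives
\[
\N_+(1;X)=n_+(1;\re X+t_0\im X)-\frac1\pi\sum_j\operatorname{Arg}\big(1+(t_0-i)\theta_j\big).
\]
The same $t_0$ works near $X$, which proves continuity. The formula follows from
$\det(Z^{-1}(1-X))=\prod_j(1+(t_0-i)\theta_j)$ and its analogue for $X^*$.
\end{proof}

%------------------------------------------------------------------------------
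\section{Decomposition of the weighted resolvent}
%------------------------------------------------------------------------------

We write $z=z(\kappa):=\sqrt{m^2-\kappa^2}$. Small $\kappa$ with $\re\kappa>0$ correspond to
$z\notin\sigma(H_0)$, and $\kappa=-ik$ with $k>0$ corresponds to $z=\sqrt{m^2+k^2}+i0$. By
Assumption \ref{A1} we can fix $\delta\in(0,\min\{1,m/2\})$ so that $H_0-\eta\alpha_3-z(\kappa)$
is invertible on $\ran(1-p)$ for all complex $\kappa,\eta$ of modulus at most $2\delta$.

Given a function $g(u)$ of $u\in\R$ with values in the span of $1,\beta,\alpha_3$, we denote by
$[g]$ the operator with operator-valued kernel $G(\cdot,x)\,p\,g(x-y)\,G(\cdot,y)$. The function
$\|G(\cdot,x)p\|_2^2$ is integrable by \eqref{dia}. Hence
\begin{equation}\label{kernel}
\|[g]\|_2\le c\sup|g|,\qquad\|[g]\|_1\le c\,\|\widehat g\|_{\rm TV},
\end{equation}
where the last norm is the total variation of the Fourier transform. Indeed, $[\e^{i\omega u}]$ is
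a product of two Hilbert--Schmidt operators for each real $\omega$.

Since $(H_0-z)^{-1}p=(z+\beta m+\alpha_3P_3)(P_3^2+\kappa^2)^{-1}p$, the weighted resolvent
$T(\kappa):=G(H_0-z)^{-1}G$ splits as $T=K+S+C$, where
\begin{gather*}
K(\kappa):=\frac m\kappa\big[\beta_+\e^{-\kappa|u|}\big],\qquad
S(\kappa):=\frac12\Big[\Big(\frac{z-m}\kappa+i\alpha_3\sgn u\Big)\e^{-\kappa|u|}\Big],\\
C(\kappa):=G(H_0-z)^{-1}(1-p)G.
\end{gather*}
The function $C$ is analytic in $S_4$ for $|\kappa|\le2\delta$, and selfadjoint for real
$\kappa^2$. By dominated convergence, $\kappa K$ and $S$ are continuous in $S_2$ on
$\{\re\kappa\ge0,\,|\kappa|\le\delta\}$. The value of $\kappa K$ at $0$ is
\[
L:=m[\beta_+],\qquad0\le L\in S_1,
\]
and $L$ has the same non-zero eigenvalues as $W/2$. In particular $N(\kappa)\to\infty$ if
$\rank W=\infty$.

For $\kappa=-ik$, the operators
$\Gamma_\pm:=(2k)^{-1}[(z+\beta m\pm k\alpha_3)\e^{\pm iku}]$ are continuous in $S_1$. They are
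non-negative because $(\beta m\pm k\alpha_3)^2=z^2$. Comparing kernels, we find
\begin{gather}
\im T=\tfrac12(\Gamma_++\Gamma_-),\qquad
\im S=\frac14\sum_\pm\Big[\Big(\frac{z-m}k\pm\alpha_3\Big)\e^{\pm iku}\Big],\label{imT}\\
Y(k):=K+S-i\Gamma_-=\Big[1_{u>0}\Big(i\alpha_3\cos ku-(z+\beta m)\frac{\sin ku}k\Big)\Big].
\label{Y}
\end{gather}
So $\|\im S\|_1\le c$. By \eqref{cheb}, the functions $N(\kappa)=n_+(1;T(\kappa))$ and
$M_\pm(k)=\N_\mp(1;T(-ik))$ are locally bounded on $(0,\delta]$. Applying \eqref{weyl}, and
\eqref{cheb} with $Z=S+C$ and $q=4$, we obtain the following reduction.

\begin{Proposition}\label{red}
For each $\eps\in(0,1)$ there is $c_\eps$ such that, for $\kappa\in(0,\delta]\cup-i(0,\delta]$,
\[
\N_\pm(1+\eps;K(\kappa))-c_\eps\le\mp\xi(z(\kappa);H_\mp,H_0)
\le\N_\pm(1-\eps;K(\kappa))+c_\eps.
\]
In particular, $\xi(\lambda;H_+,H_0)=O(1)$ as $\lambda\nearrow m$, since $K(\kappa)\ge0$ for
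$\kappa>0$.
\end{Proposition}

We now decompose $K$ further. For a scalar kernel $g(x,y)$, let $\{g\}_w$ be the operator in
$L^2(\R;\mathfrak h)$ with kernel $w(x)^{1/2}g(x,y)w(y)^{1/2}$. If $w_1\le w_2$, then
$\{g\}_{w_1}=J\{g\}_{w_2}J^*$ with a contraction $J$. So $\N_\pm(s;\{g\}_w)$ is non-decreasing in
$w$. The polar decomposition of $G(\cdot,x)p_+$ shows that $K(\kappa)$ has the same functions
$\N_\pm$ as
\begin{equation}\label{split}
\widetilde K(\kappa):=\Big\{\frac{\e^{-\kappa|x-y|}}{2\kappa}\Big\}_w
=\frac1{2\kappa}E_{e_\kappa}E_{\overline{e_\kappa}}^*+\{d_\kappa\}_w.
\end{equation}
Here $e_\kappa(x):=\e^{-\kappa|x|}$, the map $E_f:\mathfrak h\to L^2(\R;\mathfrak h)$ is
$(E_f\phi)(x):=f(x)w(x)^{1/2}\phi$, and
\[
d_\kappa(x,y):=\frac{\e^{-\kappa|x-y|}-\e^{-\kappa(|x|+|y|)}}{2\kappa}
\]
is the Green function with a Dirichlet condition at $0$. It vanishes for $xy<0$, and
\begin{equation}\label{dbound}
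|d_\kappa(x,y)|\le\min\{|x|,|y|,|\kappa|^{-1}\},\quad
\im d_{-ik}=1_{xy>0}\frac{\sin kx\,\sin ky}k,\quad E_f^*E_f=\int_\R|f|^2w.
\end{equation}

%------------------------------------------------------------------------------
\section{Proof of the main results}
%------------------------------------------------------------------------------

We first treat general potentials. We then consider separately fast and slow decay along the field.

\subsection{The case of a general integrable potential}

Until the last step of this subsection we replace $V$ by $\chi_RV$ with $R$ large, without changing
the notation. Unless otherwise stated, \emph{constants and $O$-terms are uniform in $R$}.

For $\eta\in\C$ let $Z_\eta:=\e^{i\eta Q_3}Z\e^{-i\eta Q_3}$. On operators supported in
$\{|x_3|\le R\}$ this is a similarity, so it preserves traces and determinants. We have
\[
[g]_\eta=[\e^{i\eta u}g],\qquad C_\eta(\kappa)=G(H_0-\eta\alpha_3-z)^{-1}(1-p)G.
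\]
For $R=\infty$ we use these formulas as definitions. Note that
\begin{equation}\label{Kv}
K=\kappa^{-1}L_{-i\kappa}+K^{\rm v},\qquad
K^{\rm v}:=-2m\big[\beta_+1_{u>0}\,\kappa^{-1}\sinh\kappa u\big].
\end{equation}
The Fourier transform of $1_{u>0}\e^{-\delta u}\kappa^{-1}\sinh\kappa u$ is
$((\delta+i\omega)^2-\kappa^2)^{-1}$. So, by \eqref{kernel}, $K^{\rm v}_{i\delta}$ is bounded and
analytic in $S_1$ for $|\kappa|\le\delta/2$. Likewise $Y_{i\delta}(k)$ is bounded and continuous in
$S_2$ for $0\le k\le\delta$. Truncation replaces each of $C_\eta$, $\kappa K$, $S$,
$Y_{i\delta}$, $L$, $K^{\rm v}_{i\delta}$ by its compression by $\chi_R$. As $R\to\infty$ these
compressions converge in the respective Schatten norms, uniformly on the compact parameter sets
indicated above.

\paragraph{A perturbation determinant.}
We fix a finite rank operator $F\ge0$, independent of $R$ and with range made of compactly supported
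functions, such that for $R=\infty$
\[
1+F-C(0)\ge\tfrac34,\qquad
1+F_{i\delta}-C_{i\delta}(0)\ \text{ and }\ 1+F_{i\delta}-C_{i\delta}(0)-Y_{i\delta}(0)
\ \text{ are invertible.}
\]
The first condition can be met because $C(0)$ is compact. The other two operators are Fredholm of
index zero. If one of them, say $Z$, is not invertible, choose a compactly supported $f$ with
$\e^{\delta Q_3}f\not\perp\ker Z$ and $\e^{-\delta Q_3}f\notin\ran Z$. Adding
$\eps\langle f,\cdot\rangle f$ to $F$ lowers $\dim\ker Z$ by one, and for small $\eps>0$ it preserves
any invertibility already obtained. Finitely many such steps give $F$.

By continuity there is $r\in(0,\delta/2)$ such that, for large $R\le\infty$ and $|\kappa|\le r$:
\begin{enumerate}
\item[(a)] $1+F-C(\kappa)\ge\frac12$ if $\kappa^2$ is real;
\item[(b)] $B_\eta(\kappa):=(1+F_\eta-C_\eta(\kappa))^{-1}$ is uniformly bounded for $|\eta|\le r$
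and for $\eta=i\delta$;
\item[(c)] $1-B_{i\delta}(-ik)Y_{i\delta}(k)$ has a uniformly bounded inverse for $0\le k\le r$.
\end{enumerate}
Write $B:=B_0$. By \eqref{Kv}, and since $\|B_{i\kappa}(\kappa)-B(0)\|\le c|\kappa|$,
\begin{equation}\label{tau}
\tau(\kappa):=\tr(BK)=\kappa^{-1}\tr(B_{i\kappa}L)+\tr(B_{i\delta}K^{\rm v}_{i\delta})
=\kappa^{-1}\tr\big(B(0)L\big)+O(1).
\end{equation}
We define
\[
D(\kappa):=\det\nolimits_2\big(1-B(K+S)\big)\,\e^{-\tau(\kappa)}.
\]
For finite $R$ this function is analytic in $0<|\kappa|\le r$ and real on the real axis. On
$\Omega:=\{\re\kappa\ge0,\ 0<|\kappa|\le r\}$ it converges locally uniformly, as $R\to\infty$, to a
function $D_\infty$. This limit is given by the same formula, with $\tau$ defined by the middle
expression in \eqref{tau}.

For real $\kappa^2$ put $A:=B^{1/2}$ and $X:=A(K+S)A$. Then $1-X=A(1+F-T)A$, and counting negative
eigenvalues gives
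\begin{equation}\label{rankF}
\big|\N_+(1;X)-\N_+(1;T)\big|\le\rank F.
\end{equation}

\begin{Lemma}\label{imag}
For $0<k\le r$ one has $\ln|D(-ik)|\ge-c$. Any continuous branch of the argument satisfies
\[
\arg D(-ik)-\arg D(-ir)=-\pi M_-(k)+O(1).
\]
\end{Lemma}

\begin{proof}
Let $Z:=1+F-T(-ik)$. By \eqref{Y} and (c), $Z+i\Gamma_-=B^{-1}(1-BY)$ is invertible. If $Z\phi=0$,
then $\langle\phi,\im T\,\phi\rangle=0$. Hence $\Gamma_-\phi=0$ by \eqref{imT}, and so $\phi=0$. Thus
$Z$ is invertible. With $\Theta:=\Gamma_-^{1/2}Z^{-1}\Gamma_-^{1/2}$, \eqref{imT} gives
\[
(1+i\Theta)^*(1+i\Theta)=1-\Gamma_-^{1/2}(Z^*)^{-1}\Gamma_+Z^{-1}\Gamma_-^{1/2}\le1.
\]
So $|\det(1+i\Theta)|\le1$. Moreover
\[
\det\nolimits_2(1-B_{i\delta}Y_{i\delta})=\det\nolimits_2(1-BY)
=\det\nolimits_2(1-X)\,\det(1+i\Theta)\,\e^{-i\tr(B\Gamma_-)},
\]
and $\tr(B\Gamma_-)$ is real. The eigenvalues of $B_{i\delta}Y_{i\delta}$ are bounded in $\ell^2$
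and stay away from $1$ by (c). Hence the left side is bounded away from zero. Since
$\re\tau(-ik)=O(1)$ by \eqref{tau}, the first claim follows.

Lemma \ref{BK} gives
\[
D/\overline D=\exp\big(-2\pi i\N_+(1;X)+2i\tr(B\im S)\big),
\]
with an exponent continuous in $k$. The second claim now follows from \eqref{rankF},
$\|\im S\|_1\le c$ and $M_-(r)\le c$.
\end{proof}

Neither $D$ nor $D_\infty$ vanishes at a non-real $\kappa$ with $\re\kappa>0$. Indeed, suppose that
$(1+F-T)\phi=0$ and $\im z\ne0$. Taking the imaginary part of the scalar product with $\phi$ gives
$G\phi=0$, hence $(1+F)\phi=0$ and $\phi=0$. By Lemma \ref{imag}, all zeros in $\Omega$ are
therefore real. After decreasing $r$, we can choose $r_1<r$ so that $D_\infty$ has no zero in
$[r_1,r]$. For large $R$, uniform convergence then shows that
\begin{equation}\label{arc}
\ln(\pm D)=O(1)\quad\text{on }[r_1,r]\cup\{\kappa\in\Omega:|\kappa|=r\},
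\end{equation}
where the sign and the continuous branch are chosen so that $\ln(\pm D(r))$ is real.

\paragraph{Convexity.}
For $\kappa\in(0,r]$, let $\ell_1(\kappa)\ge\ell_2(\kappa)\ge\dots$ be the positive eigenvalues of
$\kappa X(\kappa)$, completed by zeros if necessary. Put $\Lambda_n:=\ell_1+\dots+\ell_n$ and
$\Lambda_0:=0$. Since $\kappa X(\kappa)\to A(0)LA(0)$ in norm, these functions are continuous on
$[0,r]$, and
\begin{equation}\label{L0}
\Lambda_n(0)\le\tr\big(B(0)L\big).
\end{equation}

\begin{Lemma}\label{convex}
There is $c_0>0$, independent of $n$ and $R$, such that $\Lambda_n(\kappa)+c_0\kappa\ln\kappa$ is
convex on $[0,r]$.
\end{Lemma}

\begin{proof}
For $(\kappa,\eta)\in(0,r)\times\R$ we have
\[
(\kappa X)_\eta=A_\eta\,Gp\,\big((z+\beta m)h_1(P_3)+\kappa\alpha_3h_2(P_3)\big)G\,A_\eta,
\]
where the real functions $h_1,h_2$ are defined by
$h_1(\omega)-ih_2(\omega)=(\kappa+i(\omega-\eta))^{-1}$. They are harmonic in $(\kappa,\eta)$. Let
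$\nabla$ and $\Delta$ act on these two variables. We claim that
\begin{equation}\label{lap}
\|\Delta(\kappa X)_\eta\|_1\le c_0/\kappa.
\end{equation}

The derivatives of $C_\eta$ of order one and two contain at least two resolvents, so they are
bounded in $S_2$ by \eqref{dia}. The same bound holds for the derivatives of $F_\eta$, and then for
those of $A_\eta=(1+F_\eta-C_\eta)^{-1/2}$, by (a) and the holomorphic functional calculus. These
bounds do not depend on $\eta$, because the conjugation is unitary.

Now expand $\Delta(\kappa X)_\eta$ by the Leibniz rule and use \eqref{kernel}. The terms with
$\Delta h_j$ vanish. The terms with $\nabla h_j$ are $O(1/\kappa)$ in $S_1$, since
$\int|\nabla h_j|\dd\omega=\pi/\kappa$. The terms with $h_1$ undifferentiated are $O(1)$ in $S_1$,
since $\int h_1\dd\omega=\pi$. In a term with $h_2$ undifferentiated, at least one derivative falls
on a factor $A_\eta$, because $\Delta\kappa=0$. As $Gp\,h_2(P_3)G$ is bounded in $S_2$, such a term
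contains two Hilbert--Schmidt factors and is $O(1)$ in $S_1$. This proves \eqref{lap}.

Since $\Delta(\kappa\ln\kappa)=1/\kappa$, the function
$\tr(\Pi(\kappa X)_\eta)+c_0\kappa\ln\kappa$ is subharmonic for every orthogonal projection $\Pi$
of rank at most $n$. By Ky Fan's principle, the supremum over $\Pi$ is
$\Lambda_n(\kappa)+c_0\kappa\ln\kappa$. This supremum is continuous, hence subharmonic. It does not
depend on $\eta$, so it is convex.
\end{proof}

For $\kappa>0$, the derivative of $1+F-T(\kappa)$ is $(\kappa/z)G(H_0-z)^{-2}G$. It is positive
definite on $\ker(1+F-T)$, where $G$ is injective. So the eigenvalues of $X(\kappa)$ cross the level
$1$ with negative derivative, and each zero of $D$ has order $\dim\ker(1-X)$.

Let $n_0:=n_+(1;X(r))=O(1)$. Put $\kappa_1=\dots=\kappa_{n_0}:=r$, and let
$\kappa_{n_0+1}\ge\kappa_{n_0+2}\ge\dots$ be the zeros of $D$ in $(0,r)$, repeated according to
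multiplicity. There may be finitely or infinitely many. Then, for $0<\kappa<r$,
\begin{equation}\label{count}
n_+(1;X(\kappa))=\#\{j:\kappa_j>\kappa\},\qquad\ell_j(\kappa_j)=\kappa_j\quad(j>n_0).
\end{equation}

\begin{Proposition}\label{real}
One has $\sum_j\kappa_j\le c$. The product $D_0(\kappa):=\prod_{j>n_0}(1-\kappa_j/\kappa)$ satisfies
\[
\ln|(D/D_0)(\sigma)|\le c\,|\ln\sigma|,\qquad0<\sigma\le r_1.
\]
\end{Proposition}

\begin{proof}
By continuity we may assume that $D(\sigma)\ne0$. Write
$g[t]:=(g(\sigma)-g(t))/(\sigma-t)$; this is non-decreasing in $t$ when $g$ is convex. For $j>n_0$,
\eqref{count} gives
\[
0<\frac{1-\ell_j(\sigma)/\sigma}{1-\kappa_j/\sigma}=1-\ell_j[\kappa_j]\le\e^{-\ell_j[\kappa_j]}.
\]
For $j\le n_0$ we have $\ln|1-\ell_j(\sigma)/\sigma|\le c|\ln\sigma|-\ell_j[\kappa_j]$, because
$\ell_j$ is bounded and $\kappa_j-\sigma\ge r-r_1$.

Take $n$ such that $\kappa_1,\dots,\kappa_n$ are defined and include all the $\kappa_j>\sigma$. The
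eigenvalues $\mu$ of $X(\sigma)$ other than the $n$ largest are less than $1$, so they satisfy
$\ln(1-\mu)+\mu\le0$. Therefore
\begin{equation}\label{step}
\ln|D(\sigma)|-\sum_{n_0<j\le n}\ln\Big|1-\frac{\kappa_j}\sigma\Big|
\le\frac{\Lambda_n(\sigma)}\sigma-\sum_{j\le n}\ell_j[\kappa_j]-\tau(\sigma)+c|\ln\sigma|.
\end{equation}
The functions $f_j:=\Lambda_j+c_0\kappa\ln\kappa$ are convex, and $\ell_j=f_j-f_{j-1}$. For
$n\ge1$, summation by parts yields
\begin{align*}
\sum_{j\le n}\ell_j[\kappa_j]
&=\sum_{1\le j<n}\big(f_j[\kappa_j]-f_j[\kappa_{j+1}]\big)+f_n[\kappa_n]-f_0[\kappa_1]\\
&\ge f_n[0]-f_0[r]
\ \ge\ \frac{\Lambda_n(\sigma)-\Lambda_n(0)}\sigma-c|\ln\sigma|.
\end{align*}
The resulting bound is trivial for $n=0$. So the right side of \eqref{step} is at most
$\Lambda_n(0)/\sigma-\tau(\sigma)+c|\ln\sigma|$. By \eqref{L0} and \eqref{tau}, this is at most
$c|\ln\sigma|$.

Taking $\sigma=r_1$ and using \eqref{arc}, we get $\sum_j\kappa_j\le c$. Letting $n$ exhaust the
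sequence gives the second claim.
\end{proof}

\paragraph{Behaviour at the origin.}
The function $D/D_0$ has neither zeros nor poles in $\Omega$. Let $\Phi:=\ln(\pm D/D_0)$ be the
analytic branch on $\Omega$ which is real on $(0,r]$. By \eqref{arc} and Proposition \ref{real},
$\Phi=O(1)$ on the arc $|\kappa|=r$. The next lemma is the only place where we do not need
uniformity in $R$.

\begin{Lemma}\label{growth}
For each fixed large $R<\infty$ there are radii $\rho_l\searrow0$ such that $\Phi=o(1/\rho_l)$
uniformly on the arcs $\{\kappa\in\Omega:|\kappa|=\rho_l\}$.
\end{Lemma}

\begin{proof}
In a full neighbourhood of $0$, $BS$ is analytic in $S_2$, and $\kappa BK$ is analytic in $S_1$ by
\eqref{Kv}. Write $BS=F'+S'$, with $F'$ constant of finite rank and $\|S'\|\le\frac12$ near $0$.
Then
\[
D=\e^{\tr F'}\det\nolimits_2(1-S')\det(1-Z/\kappa),\qquad Z:=\kappa(1-S')^{-1}(F'+BK),
\]
and $Z$ is continuous in $S_1$ at $0$. If $s_j(Z)$ are its singular values, then for every $n$
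\[
\ln|\det(1-Z/\kappa)|\le n\ln\big(1+\|Z\|/|\kappa|\big)+|\kappa|^{-1}\sum_{j>n}s_j(Z).
\]
Hence $\ln|f|\le o(1/|\kappa|)$ for $f=D$, and in the same way for $f=D_0$.

The mean of $\ln|f|$ over the circle $|\kappa|=\rho$ is convex in $\ln\rho$, so it is at least
$-c|\ln\rho|$. The mean of $\big|\ln|f|\big|$ is thus $o(1/\rho)$. By the Riesz decomposition, a
subharmonic function $v$ satisfies
$\|\nabla v\|_{L^1(\mathbb D_t)}\le ct^{-1}\|v\|_{L^1(\mathbb D_{2t})}$ on concentric discs of
radii $t$ and $2t$. Covering the annulus $\rho<|\kappa|<2\rho$ by discs of radius $\rho/4$, we find
that the area integral of $|f'/f|$ over this annulus is $o(1)$.

So there are $\rho_l\searrow0$ with
$\oint_{|\kappa|=\rho_l}(|D'/D|+|D_0'/D_0|)\,|\mathrm d\kappa|=o(1/\rho_l)$. On the corresponding
arcs, the oscillation of $\Phi$ and the mean of $|\re\Phi|$ are $o(1/\rho_l)$. Since
$\im\Phi(\rho_l)=0$, the lemma follows.
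\end{proof}

We can now prove the main result.

\begin{Theorem}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, there is $c$ such that for all small $\sigma>0$
\[
\frac12\int_0^\delta\frac{N(\kappa)\dd\kappa}{\kappa+\sigma}-c\,|\ln\sigma|
\le\int_0^\delta\frac{M_-(k)\,k\dd k}{k^2+\sigma^2}
\le\int_0^\delta\frac{N(\kappa)\dd\kappa}{\kappa+\sigma}+c\,|\ln\sigma|<\infty.
\]
\end{Theorem}

\begin{proof}
We may replace the upper limit $\delta$ by $r$, since $N$ and $M_-$ are bounded on $[r,\delta]$.
Consider first the truncated potential. Let $I(\sigma)$ be the middle integral, and put
$\Psi(\kappa):=\sum_{j>n_0}\ln(1+\kappa_j/\kappa)$ on $\Omega$. This function is $O(1)$ for
$|\kappa|=r$ and $o(1/|\kappa|)$ at $0$. By \eqref{rankF} and \eqref{count},
\begin{equation}\label{Psi}
\Psi(\sigma)=\int_0^r\frac{N(\kappa)\dd\kappa}{\kappa+\sigma}+O(|\ln\sigma|).
\end{equation}

Let $\sigma<r_1/2$ and $f\in\{\Phi,\Psi\}$. We integrate $2\kappa f(\kappa)/(\kappa^2-\sigma^2)$
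over the boundary of $\Omega\cap\{|\kappa|>\rho_l\}$ and let $l\to\infty$. By Lemma \ref{growth}
and the symmetry $f(\bar\kappa)=\overline{f(\kappa)}$,
\[
f(\sigma)=\frac2\pi\int_0^r\im f(-ik)\,\frac{k\dd k}{k^2+\sigma^2}+O(1).
\]
On the imaginary axis $\ln D_0=\overline\Psi$. So Lemma \ref{imag} and \eqref{arc} give
\[
\im(\Phi-\Psi)(-ik)=-\pi M_-(k)+O(1),\qquad\re(\Phi+\Psi)(\pm ik)=\ln|D(-ik)|\ge-c.
\]
The first relation implies
\begin{equation}\label{key}
2I(\sigma)=\Psi(\sigma)-\Phi(\sigma)+O(|\ln\sigma|).
\end{equation}
Proposition \ref{real} says that $\Phi(\sigma)\le c|\ln\sigma|$. With \eqref{Psi} and \eqref{key},
this is the lower bound.

The harmonic function $\re(\Phi+\Psi)$ is at least $-c$ on the imaginary axis and on the outer arc.
It is $o(1/\rho_l)$ on the inner arc, whose harmonic measure seen from $\sigma$ is
$O(\rho_l/\sigma)$. Hence $\Phi(\sigma)+\Psi(\sigma)\ge-c$, and \eqref{key} gives the upper bound.

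It remains to let $R\to\infty$. For compact $Z=Z^*$, the number $n_+(1;\chi_RZ\chi_R)$ increases to
$n_+(1;Z)$. So the truncated functions $N$ and $M_-$ increase pointwise to the original ones. The
constants are uniform in $R$, and $\Psi(\sigma)\le c/\sigma$ by Proposition \ref{real}. Monotone
convergence concludes the proof.
\end{proof}

\begin{Corollary}\label{range}
Suppose that $N$ is unbounded and regularly varying at $0$ with index $-\gamma$, where
$0\le\gamma<1$. If $M_-(k)/N(k)$ has a limit as $k\searrow0$, then
\[
\frac1{2\cos(\pi\gamma/2)}\le\lim_{k\searrow0}\frac{M_-(k)}{N(k)}\le\frac1{\cos(\pi\gamma/2)}.
\]
\end{Corollary}

\begin{proof}
The errors $c|\ln\sigma|$ are negligible, since $N\to\infty$. For $\gamma>0$, Karamata's theorem
gives
\begin{equation}\label{kara}
\int_0^\delta\frac{N(k)\,k\dd k}{k^2+\sigma^2}\sim\frac{\pi N(\sigma)}{2\sin(\pi\gamma/2)},\qquad
\int_0^\delta\frac{N(\kappa)\dd\kappa}{\kappa+\sigma}\sim\frac{\pi N(\sigma)}{\sin\pi\gamma}.
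\end{equation}
For $\gamma=0$, both integrals are equivalent to $\int_\sigma^\delta N(\kappa)\kappa^{-1}\dd\kappa$.
In either case their ratio tends to $\cos(\pi\gamma/2)$, and Theorem \ref{main} applies.
\end{proof}

\subsection{The case of fast decay along the field}

The next theorem extends Theorem 6.5 and Corollaries 6.17--6.18 of \cite{Tie11}. Its hypothesis
holds if $x_3^2V\to0$ as $|x_3|\to\infty$, uniformly in $x_\perp$.

\begin{Theorem}\label{fast}
Suppose that $x^2\|w(x)\|\to0$ as $|x|\to\infty$. Then, for each $\eps\in(0,1)$, as
$\kappa,k\searrow0$,
\begin{gather*}
n_+\big(2(1+\eps)\kappa;W\big)+O(1)\le N(\kappa)\le n_+\big(2(1-\eps)\kappa;W\big)+O(1),\\
M_\pm(k)=\frac{1+o(1)}\pi\,\tr\arctan\frac W{2k}+O(1).
\end{gather*}
In particular, $M_\pm(k)/N(k)\to1/(2\cos(\pi\gamma/2))$ if $n_+(\cdot\,;W)$ is unbounded and
regularly varying at $0$ with index $-\gamma\in(-1,0]$.
\end{Theorem}

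\begin{proof}
(i) By Hardy's inequality, the kernel $1/\max\{|x|,|y|\}$ defines a bounded operator in $L^2(\R)$.
So \eqref{dbound} gives
\[
\big\|\{d_\kappa\}_w-\chi_R\{d_\kappa\}_w\chi_R\big\|\le c\sup_{|x|>R}|x|\,\|w(x)\|^{1/2},\qquad
\|\chi_R\{d_\kappa\}_w\chi_R\|_2\le cR.
\]
Hence $n_\pm(\eps;\re\{d_\kappa\}_w)=O(1)$ for each $\eps>0$. Also, by \eqref{dbound},
\begin{equation}\label{small}
\|E_f\|^2=o(|\kappa|)\qquad\text{if }|f(x)|\le\min\{|\kappa x|,1\}.
\end{equation}
For $\kappa>0$ this shows that the singular values of $(2\kappa)^{-1/2}E_{e_\kappa}$ and
$(2\kappa)^{-1/2}E_1$ differ by $o(1)$, uniformly. As $E_1^*E_1=W$, the bounds on $N$ follow from
\eqref{split} and Proposition \ref{red}.

(ii) Let $\kappa=-ik$, and let $E_{\rm c},E_{\rm s},E'_{\rm s}$ be the operators $E_f$ for
$f=\cos kx$, $\sin kx$, $\sin k|x|$. Then
\[
\im\widetilde K=\frac{E_{\rm c}E_{\rm c}^*+E_{\rm s}E_{\rm s}^*}{2k},\qquad
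\re\widetilde K=\re\{d_\kappa\}_w-\frac1k\re(E'_{\rm s}E_{\rm c}^*).
\]
By the Cauchy--Schwarz inequality and \eqref{small}, the last term lies between
$\pm(\eps\im\widetilde K+o(1))$. So, uniformly in $t$ and up to $O(1)$, the number
$n_+(s;\pm\re\widetilde K+t\im\widetilde K)$ lies between
\[
n_+\big(s+2\eps;(t-\eps)\im\widetilde K\big)\quad\text{and}\quad
n_+\big(s-2\eps;(t+\eps)\im\widetilde K\big).
\]
A shift of $t$ by $\eps$ changes $(1+t^2)^{-1}$ by a factor between $\e^{-\eps}$ and $\e^\eps$.
Using Proposition \ref{red}, \eqref{arctan} and the inequality
$\arctan\lambda t\le\lambda\arctan t$ for $\lambda\ge1$, $t\ge0$, we obtain
\[
\pi M_\pm(k)=(1+o(1))\tr\arctan\im\widetilde K+O(1).
\]

(iii) The functional $\tr\arctan$ is concave on non-negative operators, and subadditive by
Rotfel'd's inequality \cite{Rot67}. Put $J:=\tr\arctan(W/2k)$. The operator $\im\widetilde K$ is the
average of the two operators $(2k)^{-1}E_fE_f^*$ with $f=\e^{\pm ikx}$, and each of them has the
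non-zero spectrum of $W/2k$. So $\tr\arctan\im\widetilde K\ge J$.

For the converse, let $\Pi$ be the spectral projection of $W$ for $(2\eps k,\infty)$. Insert
$\Pi+(1-\Pi)$ in the middle of $E_{\rm c}E_{\rm c}^*$ and $E_{\rm s}E_{\rm s}^*$. Since
$E_{\rm c}^*E_{\rm c}+E_{\rm s}^*E_{\rm s}=W$, subadditivity and \eqref{small} give
\[
\tr\arctan\im\widetilde K\le\tr\arctan\frac{\Pi W}{2k}+o(1)\rank\Pi+\tr\frac{(1-\Pi)W}{2k}
\le\frac{\eps+o(1)}{\arctan\eps}\,J.
\]
This proves the formula for $M_\pm$. The last claim follows from
$J=\int_0^\infty n_+(2kt;W)(1+t^2)^{-1}\dd t$.
\end{proof}

\begin{Remark}\label{hardy}
One cannot replace $o(x^{-2})$ by $O(x^{-2})$. Take a constant field and
$V=g\,1_{|x_\perp|<1}\langle x_3\rangle^{-2}$. Then $n_+(\kappa;W)=o(|\ln\kappa|)$ by \cite{RW02}.
On the other hand, $n_+(\frac32;\widetilde K(\kappa))$ is the number of negative eigenvalues of
$P_3^2+\kappa^2-\frac23w$. For large $g$, this operator is negative on the top eigenvector of $W$
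multiplied by a bump function on $(2^j,2^{j+1})$, whenever $1\le2^j\le1/\kappa$. So
$N(\kappa)\ge c|\ln\kappa|$ for small $\kappa$.
\end{Remark}

\subsection{The case of slow decay along the field}

Fix $\gamma\in(0,1)$, and set
\[
\nu:=\frac2{1+\gamma}\in(1,2),\qquad
c_\gamma:=\frac{\Gamma(\gamma/2)}{2\sqrt\pi\,\Gamma((1+\gamma)/2)}.
\]
In this subsection $\kappa$ is either positive or equal to $-ik$ with $k>0$. We begin with a scalar
lemma, whose limits are the classical WKB asymptotics (cf.\ \cite{Yaf82}).

\begin{Lemma}\label{wkb}
Let $v(x)=gx^{-\nu}1_{x>R}$ with $g>0$ and $R\ge0$. Then
$|\kappa|^\gamma\N_\pm(1;\{d_\kappa\}_v)\le cg^{1/\nu}$, where $c$ depends only on $\gamma$. As
$\kappa\to0$, the left side tends to $c_\gamma g^{1/\nu}$ multiplied by
\[
1\quad(\kappa>0,\ \text{sign }+),\qquad\frac1{\cos(\pi\gamma/2)}\quad(\kappa=-ik,\ \text{sign }+),
\qquad\tan\frac{\pi\gamma}2\quad(\kappa=-ik,\ \text{sign }-).
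\]
\end{Lemma}

\begin{proof}
Let first $R>0$, and put $\lambda:=-\kappa^2$. Then
$\pm\N_\pm(1;\{d_\kappa\}_v)=-\xi(\lambda;h\mp v,h)$, where $h$ is the Dirichlet Laplacian on
$(0,\infty)$ \cite{Pus97}. We use the standard description of this function by the solution $\psi$
of $-\psi''\mp v\psi=\lambda\psi$ with $\psi(0)=0$ (see \cite[Ch.~4]{Yaf10}). For $\lambda<0$, $-\xi$
is the number of positive zeros of $\psi$. For $\lambda=k^2$, $-\pi\xi$ is the phase shift
$\lim_{x\to\infty}(\vartheta(x)-kx)$, where the Pr\"ufer angle solves
$\vartheta'=k\pm k^{-1}v\sin^2\vartheta$, $\vartheta(0)=0$.

Let $x_*:=|\kappa|^{-1/(\nu-1)}$. Then $\int_{x_*}^\infty v=O(|\kappa|)$, and $v<|\kappa|^2$ beyond
$x_*$ for small $\kappa$. So in both cases
\[
-\xi=\#\{\text{zeros of }\psi\text{ in }(R,x_*)\}-\pi^{-1}x_*\lambda_+^{1/2}+O(1).
\]
The function $q:=(\lambda\pm v)_+^{1/2}$ is monotone on $(R,x_*)$. On the subinterval where
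$q\le1/x_*$, $\psi$ has at most one zero and $\int q\le1$. On the other subinterval, the modified
Pr\"ufer angle solves $\vartheta'=q+(q'/2q)\sin2\vartheta$, so $\psi$ has
$\pi^{-1}\int q+O(\ln x_*)$ zeros. Hence
\[
\pm\N_\pm(1;\{d_\kappa\}_v)
=\frac1\pi\int_0^\infty\big((\lambda\pm gx^{-\nu})_+^{1/2}-\lambda_+^{1/2}\big)\dd x+O(\ln x_*).
\]
By scaling, the modulus of the integral is $g^{1/\nu}|\kappa|^{-\gamma}$ times
$\frac12\mathrm B(\frac12,\frac\gamma2)$, $\frac12\mathrm B(\frac{1-\gamma}2,\frac\gamma2)$ or
$\frac12\mathrm B(\frac12,\frac{1-\gamma}2)$ in the three cases, $\mathrm B$ being the Beta
function. The reflection formula gives the stated limits.

By \eqref{dbound} and $\nu<2$, the operators for $R=0$ and $R=1$ differ by a term which stays
bounded in $S_2$ as $\kappa\to0$, with imaginary part bounded in $S_1$. By \eqref{weyl} and
\eqref{cheb}, the limits also hold for $R=0$.

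By monotonicity it suffices to prove the uniform bound for $R=0$. In that case $\N_\pm$ is, by
scaling, a non-decreasing function of $t:=g|\kappa|^{\nu-2}$. It is $O(t)$ for $t\le1$ by
\eqref{cheb} and \eqref{dbound}, and $O(t^{1/\nu})$ at infinity by the above. So it is at most
$ct^{1/\nu}=cg^{1/\nu}|\kappa|^{-\gamma}$.
\end{proof}

\begin{Theorem}\label{slow}
Suppose that $w(x)\le\langle x\rangle^{-\nu}Q$, where $Q\ge0$ is compact and
$n_+(s;Q)=O(s^{-\gamma})$. Suppose also that the limits
\[
c_\perp:=\lim_{s\searrow0}s^\gamma n_+(2s;W),\qquad U_\pm:=\lim_{x\to\pm\infty}|x|^\nu w(x)
\]
exist, the latter weakly; they may be zero. Put
$c_\parallel:=c_\gamma\big(\tr U_+^{1/\nu}+\tr U_-^{1/\nu}\big)$. Then, as $\kappa,k\searrow0$,
\[
\kappa^\gamma N(\kappa)\to c_\perp+c_\parallel,\qquad
k^\gamma M_-(k)\to\frac{c_\perp+2c_\parallel}{2\cos(\pi\gamma/2)},\qquad
k^\gamma M_+(k)\to\frac{c_\perp+2c_\parallel\sin(\pi\gamma/2)}{2\cos(\pi\gamma/2)}.
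\]
\end{Theorem}

\begin{proof}
The eigenvalues of $Q$ satisfy $q_j\le cj^{-1/\gamma}$. Since $1/\nu>\gamma$, we have
$\sum_jq_j^{1/\nu}<\infty$. As $0\le U_\pm\le Q$, the number $c_\parallel$ is finite.

Call a family $Z_R(\kappa)$ negligible if
$\lim_{R\to\infty}\limsup_{\kappa\to0}|\kappa|^\gamma\N_\pm(\eps;Z_R(\kappa))=0$ for all $\eps>0$.
By \eqref{weyl}, such families do not affect limits of $|\kappa|^\gamma\N_\pm(s;\cdot)$ which are
continuous in $s$. We show that $|\kappa|^\gamma\N_\pm(s;\widetilde K)$ has the stated limits with
$c_\perp s^{-\gamma}$ and $c_\parallel s^{-1/\nu}$ in place of $c_\perp$ and $c_\parallel$.
Proposition \ref{red} then gives the theorem.

(i) \emph{Separation of the two terms.} Let $\chi:=\chi_R$. The singular values of $E_f$ are at
most $c\|\langle\cdot\rangle^{-\nu/2}f\|_{L^2}\,j^{-1/(2\gamma)}$. For $f=e_\kappa$ or $f=1$, those
of $(2\kappa)^{-1}(E_fE_{\bar f}^*-E_\chi E_\chi^*)$ are therefore at most
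\[
c\,|\kappa|^{-1}\|\langle\cdot\rangle^{-\nu/2}(f-\chi)\|_{L^2}\,j^{-1/\gamma}.
\]
Since $\int(1+|t|)^\gamma(1+t^2)^{-1}\dd t<\infty$, both families are negligible.

By \eqref{dbound}, the operator $\{d_\kappa\}_w-\{d_\kappa\}_{(1-\chi)w}$ is $O(R)$ in $S_2$, and its
imaginary part is $O(R)$ in $S_1$. It thus contributes $O(1)$ for each fixed $R$. Up to a negligible
family, $\widetilde K$ is therefore the \emph{orthogonal} sum
\[
(2\kappa)^{-1}E_\chi E_\chi^*\ \oplus\ \{d_\kappa\}_{1_{x>R}w}\ \oplus\ \{d_\kappa\}_{1_{x<-R}w},
\]
on which $\N_\pm$ is additive.

(ii) \emph{The first summand.} It differs from $(2\kappa)^{-1}E_1E_1^*$ by a negligible family. For
the latter operator and $\kappa>0$, we have $\kappa^\gamma n_+(2s\kappa;W)\to c_\perp s^{-\gamma}$.
For $\kappa=-ik$, \eqref{arctan} gives
\[
\frac{k^\gamma}\pi\int_0^\infty\frac{n_+(2skt;W)}{1+t^2}\dd t
\to\frac{c_\perp s^{-\gamma}}{2\cos(\pi\gamma/2)}.
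\]

(iii) \emph{The other two summands.} We treat $x>R$; the other half-line is identical. By (i) we may
increase $R$ freely. Let $\Pi$ be the projection onto the first $n$ eigenvectors of $Q$, and let
$U:=\Pi U_+\Pi$. Let $\Pi'$ be the projection onto $\ran U$, and $\Pi'':=\Pi-\Pi'$. Insert
$1=\Pi'+\Pi''+(1-\Pi)$ in the middle of the kernel. This splits the operator into three terms. By
polar decomposition, each has the functions $\N_\pm$ obtained by replacing $w$ with its compression.

Given $\eps'\in(0,1)$, convergence in the finite-dimensional space $\ran\Pi$ shows that, for large
$x$,
\begin{gather*}
(1-\eps')x^{-\nu}U\le\Pi'w\Pi'\le(1+\eps')x^{-\nu}U,\\
\Pi''w\Pi''\le\eps'x^{-\nu}\Pi'',\qquad(1-\Pi)w(1-\Pi)\le x^{-\nu}(1-\Pi)Q.
\end{gather*}
All the comparison potentials are direct sums of scalar ones, so Lemma \ref{wkb} applies. For the
second and third terms, $|\kappa|^\gamma\N_\pm(\eps;\cdot)$ is at most $cn(\eps'/\eps)^{1/\nu}$ and
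$c\sum_{j>n}(q_j/\eps)^{1/\nu}$. For the first term, the upper and lower limits of
$|\kappa|^\gamma\N_\pm(s;\cdot)$ lie between $c_\gamma((1\mp\eps')/s)^{1/\nu}\tr U^{1/\nu}$, times
the factor given by the lemma. We let $\eps'\to0$, then $n\to\infty$, then $\eps\to0$. Since
$\tr U^{1/\nu}\to\tr U_+^{1/\nu}$, we obtain the required limit.
\end{proof}

For an admissible field, the bound on $w$ holds as soon as
$V_{11}\le c\langle x_\perp\rangle^{-2/\gamma}\langle x_3\rangle^{-\nu}$. Indeed, for the constant
field $b_0$ and $\alpha>0$, one has by \cite[Thm.~2.6]{Rai90}
\begin{equation}\label{toep}
n_+\big(s;p_+\langle x_\perp\rangle^{-\alpha}p_+\big)\sim\tfrac12b_0\,s^{-2/\alpha},
\qquad s\searrow0.
\end{equation}
The zero modes of $b_0+\Delta\widetilde\varphi$ are those of $b_0$ multiplied by
$\e^{-\widetilde\varphi}$, so the order of growth is unchanged, by the min-max principle. Thus every
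pair of rates $\nu_\perp>2$, $\nu_3>1$ is covered, with $\gamma=\max\{2/\nu_\perp,2/\nu_3-1\}$.

\begin{Corollary}\label{sharp}
For a constant field $b_0>0$, formula \eqref{transition} holds. For each $\gamma\in(0,1)$, every
value allowed by Corollary \ref{range} is attained. The constants $\frac12$ and $1$ in Theorem
\ref{main} are optimal.
\end{Corollary}

\begin{proof}
Let $V=g\langle x_\perp\rangle^{-\nu_\perp}\langle x_3\rangle^{-\nu_3}$, with $\gamma$ as above. By
\eqref{toep}, Theorem \ref{slow} applies and gives
$\theta=(c_\perp+2c_\parallel)/(2c_\perp+2c_\parallel)$. We have $c_\perp>0$ exactly when
$\gamma=2/\nu_\perp$, and $c_\parallel>0$ exactly when $\gamma=2/\nu_3-1$. When both hold,
$c_\parallel/c_\perp$ is a positive multiple of $g^{(1-\gamma)/2}$, so $\theta$ takes every value in
$(\frac12,1)$. By \eqref{kara}, the ratio of the two integrals in Theorem \ref{main} tends to
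$\theta$.
\end{proof}

We end by showing that the lower bound of Theorem \ref{main} fails pointwise, whatever the constant.

\begin{Proposition}\label{counter}
For a constant field $b_0>0$, there are a scalar potential $V\ge0$ satisfying \eqref{l1} and a
sequence $k_l\searrow0$ such that $N(k_l)\ge k_l^{-1/2}-c$, while $M_-(k_l)=O(\ln^2k_l)$.
\end{Proposition}

\begin{proof}
Take $V=1_{|x_\perp|<1}\,v(x_3)$. Then $w=vQ$, where $n_+(s;Q)=O(|\ln s|)$ by \cite{RW02}. Let
$I_l$ be the union of the intervals $[j\pi/k_l,\,j\pi/k_l+1]$ for $1\le j\le k_l^{-1/2}$. Starting
from $k_1=\frac14$, choose $k_l$ so that $k_{l-1}/k_l$ is an integer larger than $1$ and
$I_1\cup\dots\cup I_{l-1}\subset[0,|\ln k_l|]$. Put $v:=10\|Q\|^{-1}\sum_lk_l1_{I_l}$. Then
\eqref{l1} holds, because $\sum_lk_l^{1/2}<\infty$.

Let $k=k_l$. For $1\le j\le k^{-1/2}$, multiply the top normalised eigenvector of $Q$ by the
function $\cos kx$ restricted to $|x-j\pi/k|<\pi/(2k)$. These test functions have disjoint supports.
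On each of them the quadratic form of $P_3^2+k^2-\frac23w$ is at most $\pi k-\frac{10}3k<0$. The
Birman--Schwinger principle and Proposition \ref{red} give the bound on $N(k)$.

Every point of the support of $v$ is within $|\ln k|$ of $(\pi/k)\mathbb Z$. The scalar kernel
$-\sin(k|x-y|)/(2k)$ of $\re\widetilde K(-ik)$ is therefore bounded by $|\ln k|$ on this support, and
$\|\re\widetilde K(-ik)\|_2\le|\ln k|\tr W$. By Proposition \ref{red}, \eqref{weyl},
\eqref{arctan} and the subadditivity of $\tr\arctan$,
\[
M_-(k)\le n_+\big(\tfrac14;\re\widetilde K\big)+\frac2\pi\tr\arctan\frac Wk+c=O(\ln^2k).
\qedhere
\]
\end{proof}

%------------------------------------------------------------------------------
\section{Appendix}
%------------------------------------------------------------------------------

We prove Proposition \ref{trace}. As in Yafaev's treatment of the non-magnetic case \cite{Yaf05},
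we distribute a weight among the resolvents. Here the weights are the local exponential ones of
Combes and Thomas \cite{CT73}.

Let $H$ be $H_0$ or $H_0+V$, and let $z\notin\sigma(H)$. For $n\in\mathbb Z^3$ put
$f_n:=\e^{-\eps\langle\cdot-n\rangle}$. For $l=0,1,2$ we have $f_n^lH=H_{n,l}f_n^l$ on the domain of
$H_0$, where $H_{n,l}-H$ is a matrix potential of norm at most $l\eps$. If $\eps>0$ is small,
$H_{n,l}-z$ is invertible and $H_0(H_{n,l}-z)^{-1}$ is bounded uniformly in $n$. By \eqref{dia},
$\|f_n(H_{n,l}-z)^{-1}\|_4\le c$. Now
\[
f_n^j(H-z)^{-j}=f_n(H_{n,j-1}-z)^{-1}\cdot f_n^{j-1}(H-z)^{-(j-1)},\qquad j=1,2,3.
\]
Let $1_n$ be the indicator of $n+[0,1)^3$. H\"older's inequality for Schatten norms gives
$\|1_n(H-z)^{-j}\|_{4/j}\le c$, uniformly in $n$. Replacing $z$ by $\bar z$ and taking adjoints, we
get the same bound for $(H-z)^{-j}1_n$.

The second derivative of the resolvent identity reads
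\[
(H_0+V-z)^{-3}-(H_0-z)^{-3}
=-\sum_{j=1}^3\sum_{n\in\mathbb Z^3}(H_0+V-z)^{-j}1_n\,V\,1_n(H_0-z)^{-(4-j)}.
\]
The exponents $4/j$ and $4/(4-j)$ are conjugate, so each term has trace norm at most
$c\|1_nV\|_{L^\infty}$. By \eqref{l1}, the series converges in $S_1$. \qed

%------------------------------------------------------------------------------
\end{document}
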